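# Sharp Tauberian theorems for heat kernel localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mhaskar's Tauberian theorem converts a Gaussian bound for the heat transform of a measure into a localization estimate for its filtered means. We solve the underlying extremal problem for a class of heat bounds that includes Gaussian, sub-Gaussian and polynomial decay. We characterize the low-pass filters that give each order of localization, and we find the exact asymptotic constant for Bochner–Riesz means of every positive order. The same method gives the best constants in the classical remainder theorems for positive measures. In particular, the best constant in Freud's logarithmic remainder theorem is $\pi^2q/(2a)$.

## 1. Known results

Fix $Q>0$ and put $q=Q/2$. For a complex Radon measure $\mu$ on $[0,\infty)$, write
$$
\|\mu\|_Q=\sup_{u\ge0}\frac{|\mu|([0,u])}{(u+2)^Q},\qquad K_\mu(t)=\int e^{-tu^2}d\mu(u),
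$$
$$
\Phi_n(H;\mu)=\int H(u/n)\,d\mu(u),\qquad R_n^S(\mu)=\int_{[0,n]}\Big(1-\frac{u^2}{n^2}\Big)^S d\mu(u).
$$
The parameter $n$ is real. In applications, $K_\mu$ is a heat kernel evaluated at two points at distance comparable to $r$.

Mhaskar's main Tauberian theorem [M, Theorem 4.3] assumes $\|\mu\|_Q<\infty$ and
$$
|K_\mu(t)|\le c_1t^{-c_2}e^{-r^2/t}\qquad(0<t\le1).\tag{1}
$$
For **integers $S>Q+1$** and $n\ge1$, it concludes that
$$
|\Phi_n(H;\mu)|\le C_H\|\mu\|_Q\,\frac{n^Q}{\max(1,nr)^S}.\tag{2}
$$
Here $H(u)=\int_0^\infty(v^2-u^2)_+^S\,dH^{[S]}(v)$, with $\int(v+2)^Q(v^S+v^{2S})\,d|H^{[S]}|<\infty$.

The best related results that I know are as follows.

* Mhaskar and O'Dowd [MO] state (2) for compactly supported even $H\in C^S$, still for integers $S>Q+1$. Kerkyacharian and Petrushev [KP, Theorem 3.1] obtain decay of order $k$ from $C^k$ filters under Gaussian bounds, for $k\ge d+1$, where $d$ is the doubling dimension.
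* Under sub-Gaussian bounds, Duong, Ouhabaz and Sikora [DOS] prove weighted kernel estimates with an arbitrarily small loss of smoothness. See also [LYY].
* For positive measures, Avakumović, Freud, Korevaar and Ganelius found the *order* of the remainder implied by a given remainder in the Laplace transform; see [F], [G] and [K, Chapter VII]. Frank and Larson [FL] give uniform versions for Riesz means of real order. These results do not determine the best constants.
* Best constants are known in several *complex* Tauberian theorems, whose hypotheses concern a segment of the boundary of the half-plane of convergence [GV, DV]. Finite propagation speed makes such methods available under Gaussian bounds. It fails under weaker heat bounds.

## 2. New results

Let $\mathcal C^S=B^S_{\infty,\infty}(\mathbb R)$ be the Hölder–Zygmund space. It contains $(1-u^2)_+^S$.

### 2.1 A uniform estimate

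**Theorem 1.** Let $S>0$ be real, and let $H\in\mathcal C^S$ be even and supported in $[-1,1]$. Suppose that $\|\mu\|_Q\le M$ and that, for some $w,t_0>0$,
$$
|K_\mu(t)|\le Mt^{-q}e^{-w}\qquad(0<t\le t_0).
$$
Then for every $n>0$,
$$
|\Phi_n(H;\mu)|\le C_{Q,S}\,M\|H\|_{\mathcal C^S}\frac{(n+2)^Q}{\max(1,\Lambda)^S},\qquad \Lambda=\min\big(w,\,n\sqrt{t_0w}\big).
$$

This contains Mhaskar's theorem and extends it to **all real $S>0$**. Indeed, under (1) take $M=\|\mu\|_Q$, $t_0$ small and $w=r^2/(4t_0)$. Then $\Lambda=nr/2$. For his filters, Fubini's theorem gives $\Phi_n(H;\mu)=\int v^{2S}R^S_{nv}(\mu)\,dH^{[S]}(v)$. Estimate (2) follows, because $nv+2\le n(v+2)$ and
$$
\frac{v^{2S}}{\max(1,nvr)^S}\le\frac{v^S+v^{2S}}{\max(1,nr)^S}.
$$

Theorem 1 also covers the sub-Gaussian bound with walk dimension $\beta\ge2$:
$$
|K_\mu(t)|\le Mt^{-q}\exp\big(-(r^\beta/t)^{1/(\beta-1)}\big)\qquad(0<t\le r^\beta).\tag{3}
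$$
If $n^{2/\beta}r\ge1$, take $w=n^{2/\beta}r$ and $t_0=w/n^2$. Then $\Lambda=n^{2/\beta}r$, and no smoothness is lost.

### 2.2 The exact smoothness and the exact constant

Call $\Omega:(0,\infty)\to(0,\infty)$ a **profile of index $\gamma\in[0,1]$** if it is continuous, nondecreasing and unbounded, $\Omega(x)/x$ is nonincreasing, and
$$
\Omega(sx)/\Omega(x)\to s^\gamma\quad(x\to\infty)\qquad\text{for every }s>0.
$$
By monotonicity, this convergence is locally uniform in $s$. Put
$$
\mathcal M_\Omega=\big\{\mu:\ \|\mu\|_Q\le1,\ \ |K_\mu(t)|\le t^{-q}e^{-\Omega(1/t)}\text{ for }0<t\le1\big\}.
$$
Define $X=X(n)$ and $T=T(n)$ by
$$
X=\Omega(n^2/X),\qquad T=\kappa X,\qquad \kappa^{1+\gamma}=c_\gamma:=\frac{\gamma}{\sin(\pi\gamma/2)},\qquad c_0=\frac2\pi .
$$
Both are continuous, nondecreasing and unbounded. The main examples are these.

| Decay | $\Omega(x)$ | $T(n)$ |
|---|---|---|
| Gaussian | $r^2x$ | $nr$ |
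| sub-Gaussian | $ax^\gamma$ | $(a\,c_\gamma n^{2\gamma})^{1/(1+\gamma)}$ |
| polynomial | $a\log(1+x)$ | $\sim(4a/\pi)\log n$ |

In Theorems 2–4, $\Omega$ is an arbitrary profile.

**Theorem 2.** Let $S>0$. Let $H$ be continuous, even, supported in $[-1,1]$ and constant near $0$. Then
$$
\Phi_n(H;\mu)=O(n^QT^{-S})\ \text{ for every }\mu\in\mathcal M_\Omega
\quad\Longleftrightarrow\quad H\in\mathcal C^S .
$$

Let $\mathcal E$ be the space of real entire functions of exponential type at most $1$ with polynomial growth on $\mathbb R$. With $x_+^0=\mathbf 1_{[0,\infty)}$, define
$$
\mathcal B_S=\inf_{G\in\mathcal E}\|G-x_+^S\|_{L^\infty(\mathbb R)},
$$
$$
\mathcal D_S^\pm=\inf\big\{\|G-x_+^S\|_{L^1(\mathbb R)}:\ G\in\mathcal E,\ \pm(G-x_+^S)\ge0\big\},\qquad \mathcal D_S=\max(\mathcal D_S^+,\mathcal D_S^-).
$$
These are classical constants of approximation theory. The number $2\mathcal B_1=0.28016\ldots$ is Bernstein's constant [VC]. For integers $S\ge0$, Beurling ($S=0$, see [V]) and Littmann [L] proved that
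$$
\mathcal D_S=\frac{(2\pi)^{S+1}}{S+1}\max_{[0,1]}|B_{S+1}|,
$$
where $B_j$ is the Bernoulli polynomial. Thus $\mathcal D_0=\pi$ and $\mathcal D_1=\pi^2/3$.

**Theorem 3.** For every real $S>0$,
$$
\lim_{n\to\infty}\ \frac{T(n)^S}{n^Q}\sup_{\mu\in\mathcal M_\Omega}|R_n^S(\mu)|=\mathcal B_S .
$$
Moreover, a single real $\mu\in\mathcal M_\Omega$ satisfies $\limsup T^Sn^{-Q}|R_n^S(\mu)|=\mathcal B_S$. Under Mhaskar's hypothesis (1),
$$
\limsup_{n\to\infty}\,(nr)^Sn^{-Q}|R_n^S(\mu)|\le\mathcal B_S\|\mu\|_Q,\tag{4}
$$
and this constant is best possible.

Let $m$ be the measure $d(u^Q)$, so that $K_m(t)=\Gamma(q+1)t^{-q}$.

**Theorem 4.** Let $S\ge0$ be real. Let $A$ be a positive measure with
$$
K_A(t)=\Gamma(q+1)t^{-q}\big(1+O(e^{-\Omega(1/t)})\big)\qquad(t\downarrow0).
$$
Then
$$
\limsup_{n\to\infty}\frac{T(n)^{S+1}}{n^Q}\,|R_n^S(A)-R_n^S(m)|\le q\,\mathcal D_S .
$$
For every $\Omega$, $Q$ and $S$, some such $A$ gives equality.

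Taking $S=0$, $\lambda=n^2$ and $\Omega(x)=a\log(1+x)$ gives the sharp form of Freud's theorem.

**Corollary 5.** Let $a,q>0$, and let $N$ be the distribution function of a positive measure on $[0,\infty)$. If $\int e^{-t\lambda}dN(\lambda)=\Gamma(q+1)t^{-q}(1+O(t^a))$ as $t\downarrow0$, then
$$
\limsup_{\lambda\to\infty}\ \log\lambda\,\Big|\frac{N(\lambda)}{\lambda^q}-1\Big|\le\frac{\pi^2q}{2a},
$$
and equality can occur.

For $a\le q$, equality occurs even for the counting function of a sequence: replacing $N$ by $\lfloor N\rfloor$ changes the transform by at most $1$.

Theorems 2–4 are the main contribution. To my knowledge they are new, and no best constant was previously known for $\gamma<1$. Optimality always refers to the stated classes of measures, not to a particular geometry.

The proof of Theorem 1 adapts the polynomial method of Karamata, Freud and Korevaar. The other proofs rest on two lemmas. After rescaling, a measure in $\mathcal M_\Omega$ has asymptotically no frequencies below $T$ near the cutoff (Lemma 6). Conversely, any wave packet with frequencies above $T$ can occur there (Lemma 7). The use of the Phragmén–Lindelöf principle for heat kernels follows Davies, Sikora and Coulhon–Sikora; see [CS]. The use of extremal majorants follows [GV].

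**Conventions.** We put $\hat g(\tau)=\int g(x)e^{-ix\tau}dx$. The symbol $O(X^{-\infty})$ means $O(X^{-L})$ for every $L$. We fix a real even Schwartz function $\phi$ with $\hat\phi$ supported in $[-1,1]$ and equal to $1$ near $0$. We use the Littlewood–Paley description of $\mathcal C^S$, and its local invariance under smooth multipliers and diffeomorphisms [Tr].

## 3. Proof of Theorem 1

Assume $\|H\|_{\mathcal C^S}=1$. Let $\nu$ be the image of $\mu/(M(n+2)^Q)$ under $u\mapsto u/n$. Then
$$
|\nu|([0,u])\le(1+u)^Q,\qquad |K_\nu(t)|\le t^{-q}e^{-w}\quad(t\le n^2t_0).
$$
The case $\Lambda<2$ is trivial. Otherwise put $\delta=\Lambda/w$. Then $w\ge2$, $1/w\le\delta\le1$ and $w\delta^2\le n^2t_0$.

The function $\theta(v)=\operatorname{sgn}(v)\arccos(e^{-v^2/2})$ is a smooth diffeomorphism of $\mathbb R$ onto $(-\pi/2,\pi/2)$. It satisfies $c\min(|v|,1)\le|\theta(v)|\le|v|$. Set
$$
y=\theta(\delta u)/\delta,\qquad G(y)=e^{\delta^2u^2}H(u),
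$$
and extend $G$ by zero. On $|u|\le2$, the maps $u\mapsto y$ and their inverses have derivatives of each order bounded uniformly in $\delta\le1$. Hence $G$ is even, is supported in $[-1,1]$, and has $\|G\|_{\mathcal C^S}\le C$.

Let $G_\Lambda=G*(\Lambda\phi(\Lambda\,\cdot))$. Then
$$
|G(y)-G_\Lambda(y)|\le C\Lambda^{-S}(1+|y|)^{-Q-2}.
$$
For $|y|\le2$ this is the usual Jackson estimate. For $|y|>2$ it follows from the decay of $\phi$.

The periodization $\sum_kG_\Lambda(y+k\pi/\delta)$ is an even trigonometric polynomial with frequencies $2j\delta$, $|j|\le w/2$. It therefore equals $P(\cos^2\delta y)$ for a polynomial $P$ of degree at most $w/2$. Summing the last estimate over the translates gives
$$
|G(y)-P(\cos^2\delta y)|\le C\Lambda^{-S}(1+|y|)^{-Q-2}\qquad\big(|y|\le\tfrac{\pi}{2\delta}\big).\tag{5}
$$
In particular, $|P|\le C$ on $[0,1]$. Bernstein's growth inequality gives $|P|\le C(3+\sqrt8)^{w/2}$ on the unit disc. So the coefficients $a_j$ of $P$ satisfy $|a_j|\le C6^{w/2}$.

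Put $x=e^{-\delta^2u^2}=\cos^2\delta y$. By (5), considering $\delta u\le1$ and $\delta u>1$ separately,
$$
|H(u)-xP(x)|\le C\Lambda^{-S}e^{-\delta^2u^2}(1+|y|)^{-Q-2}\le C\Lambda^{-S}(1+u)^{-Q-2}.
$$
The integral of this error against $|\nu|$ is $O(\Lambda^{-S})$. Finally, $(j+1)\delta^2\le w\delta^2\le n^2t_0$ for $j\le w/2$. Since $\sqrt6<e$,
$$
\Big|\int xP(x)\,d\nu\Big|=\Big|\sum_ja_jK_\nu\big((j+1)\delta^2\big)\Big|\le Cw^{Q+1}(\sqrt6/e)^w\le Cw^{-S}\le C\Lambda^{-S}.\qquad\square
$$

## 4. The asymptotic spectral gap

Put $Y=n^2/X$, so that $X=\Omega(Y)$ and $Y\to\infty$. The **rescaling** $\nu_n$ of $\mu$ is the image of $n^{-Q}\mu$ under $u\mapsto\lambda=u^2/n^2$. Thus
$$
n^{-Q}R_n^S(\mu)=\int(1-\lambda)_+^S\,d\nu_n(\lambda).
$$
Let $F_n(z)=\int e^{-z\lambda}d\nu_n(\lambda)$. For $\mu\in\mathcal M_\Omega$ and $n\ge1$,
$$
|\nu_n|([0,\lambda])\le(\sqrt\lambda+2/n)^Q,\qquad |F_n(t)|\le t^{-q}e^{-\Omega(n^2/t)}\quad(0<t\le n^2).\tag{6}
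$$
In particular, $|F_n(z)|\le C_0$ for $\Re z\ge1$, where $C_0\ge1$ depends only on $Q$.

**Lemma 6.** Let $b,\tau>0$ satisfy $b\tau^{1+\gamma}<1$, and let $\chi\in C_c^\infty((-\infty,b))$. Then, uniformly in $\mu\in\mathcal M_\Omega$,
$$
\sup_{|\xi|\le\tau T}\Big|\int\chi(\lambda)e^{-i\xi\lambda}d\nu_n(\lambda)\Big|=O(X^{-\infty}),\tag{7}
$$
and, for each $G\in\mathcal E$,
$$
\int\chi(\lambda)\,G\big(\tau T(1-\lambda)\big)\,d\nu_n(\lambda)=O(X^{-\infty}).\tag{8}
$$

*Proof.* **Step 1: a harmonic majorant.** For $0<\varepsilon<1$ define the nonincreasing function
$$
\omega(s)=(1-\varepsilon)(s+\varepsilon)^{-\gamma}\mathbf 1_{[0,1/\varepsilon]}(s).
$$
The function $f(z)=F_n(1+Xz)/C_0$ is analytic and bounded by $1$ for $\Re z\ge0$. For large $n$ and $0\le s\le1/\varepsilon$, (6) and regular variation give
$$
\log|f(s)|\le-\Omega\big(Y/(s+\varepsilon)\big)\le-X\omega(s).
$$
For $z=x+iy$ in the first quadrant, set
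$$
U(z)=\frac{4xy}{\pi}\int_0^\infty\frac{s\,\omega(s)}{|z^2-s^2|^2}\,ds .
$$
This is the bounded harmonic function with boundary values $\omega$ on the real half-axis and $0$ on the imaginary half-axis. The extended maximum principle gives $\log|f(x\pm iy)|\le-XU(x+iy)$.

**Step 2: a lower bound for $U$.** Since $|z^2-s^2|\le|z|^2+s^2$,
$$
U(z)\ge\frac{xy}{|z|^2}J(|z|),\qquad J(\rho)=\frac4\pi\int_0^\infty\frac{s\,\omega(\rho s)}{(1+s^2)^2}\,ds .
$$
The function $J$ is nonincreasing. As $\varepsilon\downarrow0$, monotone convergence gives
$$
J(\rho)\to\frac{4}{\pi\rho^\gamma}\int_0^\infty\frac{s^{1-\gamma}\,ds}{(1+s^2)^2}=\frac{2}{\pi\rho^\gamma}\,\Gamma\Big(1-\frac\gamma2\Big)\Gamma\Big(1+\frac\gamma2\Big)=\frac{c_\gamma}{\rho^{\gamma}}.
$$
Choose $\rho>\kappa\tau$ with $b\rho^{1+\gamma}<c_\gamma$. Then fix $\varepsilon<1/\rho$ and $\sigma\in(0,1)$ such that $\sigma J(\rho)\ge b\rho$.

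Let $|z|\le\rho$. If $y\ge\sigma|z|$, then $U(z)\ge x\sigma J(\rho)/\rho\ge bx$.

If $y\le\sigma|z|$, then $U(z)\ge c>0$. Indeed, $U$ is continuous and positive on the closed arc $|z|=\rho$, $0\le y\le\sigma\rho$. Also $U(tz)\ge U(z)$ for $0<t\le1$, because $\omega$ is nonincreasing.

Put $\delta=\min(c/b,\rho-\kappa\tau)$. In both cases $U(z)\ge bx$ when $x\le\delta$. Hence
$$
|F_n(1+z)|\le C_0e^{-b\Re z}\qquad(0\le\Re z\le\delta X,\ |z|\le\rho X).\tag{9}
$$

**Step 3: a contour shift.** Let $\tilde\chi(z)=\int\chi(\lambda)e^{(1+z)\lambda}d\lambda$. Integration by parts gives
$$
|\tilde\chi(z)|\le C_Le^{b\Re z}(1+|z|)^{-L}\qquad(\Re z\ge0).
$$
By Fourier inversion and Fubini's theorem, the integral in (7) equals
$$
\frac1{2\pi i}\int_{i\mathbb R}\tilde\chi(z)F_n(1+z+i\xi)\,dz .
$$
Replace the segment $[-i\delta X,i\delta X]$ by the right semicircle with that diameter. On the semicircle, (9) applies to $z+i\xi$. On the entire new contour, therefore, $|z|\ge\delta X$ and the integrand is $O(|z|^{-L})$. This proves (7).

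The integral in (8) is $(2\pi)^{-1}\langle\hat G,\varphi_n\rangle$, where
$$
\varphi_n(s)=\int\chi(\lambda)e^{is\tau T(1-\lambda)}d\nu_n(\lambda).
$$
Apply (7) to the functions $(1-\lambda)^j\chi$, with a slightly larger $\tau$. It shows that each derivative of $\varphi_n$ is $O(X^{-\infty})$ on a fixed neighbourhood of $[-1,1]$. Since $\hat G$ is a distribution supported in $[-1,1]$, (8) follows. $\square$

## 5. Wave packets beyond the gap

**Lemma 7.** Let $0<a\le1$. Let $g$ be a real Schwartz function with $\hat g$ compactly supported in $\{a|\tau|^{1+\gamma}>1\}$. For large $n$ and each $\lambda_0\in[a,2]$, there is a real continuous function $f$ on $[0,\infty)$ such that
$$
\Big|\int_0^\infty e^{-t\lambda}f(\lambda)\,d\lambda\Big|\le\epsilon_n\,t^{-q}e^{-\Omega(n^2/t)}\qquad(t>0),\tag{10}
$$
$$
\big|f(\lambda)-Tg\big(T(\lambda_0-\lambda)\big)\mathbf 1_{[a/2,\infty)}(\lambda)\big|\le\epsilon_n\min(\lambda^q,\lambda^{-2}).\tag{11}
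$$
Here $\epsilon_n=O(X^{-\infty})$ is independent of $\lambda_0$.

*Proof.* **Step 1: a global bound for the profile.** For each $\varepsilon>0$ and all large $n$,
$$
\Omega(Y/s)\le X\big(s^{-\gamma}+\varepsilon/s+\varepsilon\big)\qquad\text{for all }s>0.\tag{12}
$$
On a fixed interval $[s_0,s_1]$ this follows from locally uniform convergence. The two remaining ranges are handled as follows.

* For $s<s_0$, use $\Omega(Y/s)\le(s_0/s)\Omega(Y/s_0)$. If $\gamma<1$, choose $s_0$ with $2s_0^{1-\gamma}\le\varepsilon$. If $\gamma=1$, choose $s_0=1$.
* For $s>s_1$, use $\Omega(Y/s)\le\Omega(Y/s_1)$. If $\gamma>0$, choose $s_1$ with $2s_1^{-\gamma}\le\varepsilon$. If $\gamma=0$, choose $s_1=1$.

**Step 2: an analytic multiplier.** For $\Re z\ge0$, $z\ne0$, take $\arg(z/i)\in[-\pi,0]$ and define
$$
\Psi_\alpha(z)=\frac{(z/i)^{-\alpha}-1}{i\sin(\pi\alpha/2)}\quad(0<\alpha\le1),\qquad \Psi_0(z)=\frac{2i}\pi\log(z/i).
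$$
Then
$$
\Re\Psi_\alpha(se^{i\theta})=s^{-\alpha}\,\frac{\sin(\alpha(\pi/2-\theta))}{\sin(\pi\alpha/2)},
$$
which is read as $1-2\theta/\pi$ when $\alpha=0$. This real part is nonnegative. It equals $s^{-\alpha}$ on the positive real axis and vanishes on the positive imaginary axis. Also $\Psi_\alpha'(i\tau)=c_\alpha\tau^{-1-\alpha}$ for $\tau>0$.

Write $\kappa g(-\kappa y)=2\Re g_+(y)$, where $\hat g_+$ is smooth and has compact support
$$
\Sigma\subset\{\tau>0:\ c_\gamma\tau^{-1-\gamma}<a\}.
$$
Let $\Psi=\Psi_\gamma+\varepsilon\Psi_1+2\varepsilon\Psi_0$. For $\tau>0$ we have $\Psi(i\tau)=i\psi(\tau)$ with $\psi$ real. Fix $\varepsilon,\eta>0$ so small that $\psi'\le a-\eta$ on $\Sigma$.

Put $l=\lceil q\rceil$, $k=l+5$, and
$$
W(z)=z^k(1+z)^{-2k}e^{-X\Psi(z)}.
$$
This function is bounded and analytic in the right half-plane. For $j=1,2$ we have $|\Psi^{(j)}(i\tau)|\le C\max(1,|\tau|^{-1-j})$. Hence $\tau\mapsto W(i\tau)$ is $C^2$ on $\mathbb R$, and
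$$
|\partial_\tau^jW(i\tau)|\le CX^2\min(|\tau|^{k-4},|\tau|^{-k})\qquad(j=0,1,2).\tag{13}
$$

**Step 3: division by $W$.** Put $y_0=X\lambda_0$. Define a Schwartz function $p$ by
$$
\hat p(\tau)=e^{-i\tau y_0}\,\hat g_+(\tau)/W(i\tau).
$$
Since $|e^{-X\Psi(i\tau)}|=1$ on $\Sigma$, we have $\|p\|_2\le C$.

The inversion integral for $p(y)$ has a fixed amplitude supported in $\Sigma$, and phase $\tau(y-y_0)+X\psi(\tau)$. For $y\le0$, the first derivative of this phase is at most $-(|y|+\eta X)$. Its higher derivatives are $O(X)$. Repeated integration by parts gives
$$
|p(y)|\le C_L(X+|y|)^{-L}\qquad(y\le0).
$$
Let $p_-=p\mathbf 1_{(-\infty,0)}$. Then $\widehat{p_-}$ and its first two derivatives are uniformly $O(X^{-\infty})$.

**Step 4: truncation and multiplication by $W$.** Let $P(z)=\int_0^\infty p(y)e^{-zy}dy$. The product $WP$ belongs to $H^2$ of the right half-plane. By the Paley–Wiener theorem, it is the Laplace transform of a function $v$ vanishing on $(-\infty,0)$. On the imaginary axis,
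$$
\hat v(\tau)=e^{-i\tau y_0}\hat g_+(\tau)-W(i\tau)\widehat{p_-}(\tau).
$$
By (13) and Step 3, the difference $E=v-g_+(\cdot-y_0)$ is of class $C^l$, and
$$
\sup_y\,(1+y^2)|E(y)|+\|E^{(l)}\|_\infty=O(X^{-\infty}).
$$
In particular, $v^{(l)}=O(X^{-\infty})$ on $[0,aX/2]$. Since $v\in C^l$ vanishes on the negative axis, Taylor's formula gives $|v(y)|\le O(X^{-\infty})\,y^l$ on that interval. Therefore $f(\lambda)=2X\Re v(X\lambda)$ satisfies (11).

Finally, put $s=t/X$. The Laplace transform of $f$ at $t$ is $2\Re(W(s)P(s))$. By Cauchy–Schwarz, $|P(s)|\le Cs^{-1/2}$. Also $s^{k-1/2}(1+s)^{-2k}\le s^{-q}$. Using (12),
$$
|W(s)P(s)|\le Cs^{-q}e^{-X(s^{-\gamma}+\varepsilon/s+2\varepsilon)}\le CX^qe^{-\varepsilon X}\,t^{-q}e^{-\Omega(n^2/t)}.
$$
This proves (10). $\square$

Let $\mu_{n,g}$ be the measure whose rescaling is $f\,d\lambda$. By (10),
$$
|K_{\mu_{n,g}}(t)|\le\epsilon_nt^{-q}e^{-\Omega(1/t)}.\tag{14}
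$$
Its density with respect to $m$ is $f(\lambda)/(q\lambda^{q-1})$, where $\lambda=u^2/n^2$.

## 6. Proof of Theorem 2

If $H\in\mathcal C^S$, apply Theorem 1 with $t_0=1/Y$ and $w=X$, for $n$ large. Then $\Lambda=X$, which gives the estimate.

For the converse, note that $\mathcal M_\Omega$ is the unit ball of a Banach space of measures with norm
$$
\max\Big(\|\mu\|_Q,\ \sup_{0<t\le1}t^qe^{\Omega(1/t)}|K_\mu(t)|\Big).
$$
The uniform boundedness principle gives $|\Phi_n(H;\mu)|\le Cn^QT^{-S}$ for all $n\ge1$ and all $\mu\in\mathcal M_\Omega$.

Let $h(\lambda)=H(\sqrt{\lambda_+})$. Choose $a\in(0,1)$ such that $h$ is constant on $(-\infty,2a]$. Choose a real even $g$ as in Lemma 7 with $\sum_{j\in\mathbb Z}\hat g(2^{-j}\tau)=1$ for $\tau\ne0$. Put $g_T=Tg(T\,\cdot)$.

By (11), $\int_0^\lambda|f|\le C\lambda^q$, uniformly for $\lambda_0\in[a,2]$. Together with (14), this puts $\mu_{n,g}$ in a fixed multiple of $\mathcal M_\Omega$. Using (11) again,
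$$
(h*g_T)(\lambda_0)=n^{-Q}\Phi_n(H;\mu_{n,g})+O(X^{-\infty})=O(T^{-S})
$$
uniformly on $[a,2]$.

If $\lambda_0\notin[a,2]$, then $h$ is constant within distance $a$ of $\lambda_0$. Since $\int g=0$, the convolution is uniformly $O(X^{-\infty})$ there.

As $T(n)$ takes all large values, $\|h*g_{2^j}\|_\infty=O(2^{-jS})$. Thus $h\in\mathcal C^S$. The function $H(u)=h(u^2)$ is compactly supported and constant near $0$, so $H\in\mathcal C^S$. $\square$

## 7. Proofs of Theorems 3 and 4

### 7.1 Duality

Let $\mathcal G$ be the space of real Schwartz functions $g$ with $\hat g\in C_c^\infty(\mathbb R\setminus[-1,1])$. By the Paley–Wiener–Schwartz theorem, $\mathcal E$ is the annihilator of $\mathcal G$ among real tempered distributions. Put $\ell(g)=\int x_+^Sg(x)\,dx$. We include the following standard duality argument for completeness.

**Lemma 8.** The constants $\mathcal B_S$ and $\mathcal D_S^\pm$ are finite, their defining infima are attained, and
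$$
\mathcal B_S=\sup\{\ell(g):g\in\mathcal G,\ \|g\|_1\le1\},\qquad \mathcal D_S^\pm=\sup\{\pm\ell(g):g\in\mathcal G,\ g\ge-1\}.
$$

*Proof.* For $G\in\mathcal E$ we have $\ell(g)=\int(x_+^S-G)g$. So each supremum is at most the corresponding infimum.

Take $G=\phi*x_+^S$. All moments of $\phi$ of positive order vanish, so Taylor's formula shows that $x_+^S-G$ is bounded and rapidly decreasing. The first supremum is therefore finite.

For the others, choose a nonnegative Schwartz function $k\in\mathcal E$ with $k\ge1$ on $[0,1]$. If $g\in\mathcal G$ and $g\ge-1$, then
$$
\int_y^{y+1}(1+g)\le\int k(x-y)(1+g(x))\,dx=\int k .
$$
So $\int_y^{y+1}|g|$ is bounded uniformly in $y$ and $g$, and these suprema are finite too.

Let $B$ be the first supremum. By Hahn–Banach, $\ell$ is represented on $\mathcal G$ by a real function $h$ with $\|h\|_\infty\le B$. Then $x_+^S-h\in\mathcal E$, which proves the first identity.

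Let $D$ be one of the other suprema. On $\mathcal G$, the functional $\pm\ell$ is dominated by the sublinear functional $D\sup\max(-g,0)$. Extend it to $C_0(\mathbb R)$ with the same domination. The extension is $g\mapsto-\int g\,d\varrho$ for a positive measure $\varrho$ of mass at most $D$. Then $G=x_+^S\pm\varrho$ annihilates $\mathcal G$, so it belongs to $\mathcal E$. It is the required one-sided approximant. $\square$

### 7.2 The upper bounds

Fix $\tau\in(0,1)$ and a small $\eta>0$ with $(1+\eta)\tau^{1+\gamma}<1$.

**Theorem 3.** Choose $G\in\mathcal E$ with $|x_+^S-G|\le\mathcal B_S$. Choose $\chi\in C_c^\infty((-\infty,1+\eta))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. By (8),
$$
(\tau T)^Sn^{-Q}|R_n^S(\mu)|\le\mathcal B_S\int\chi\,d|\nu_n|+o(1)\le\mathcal B_S\|\mu\|_Q\big(\sqrt{1+\eta}+2/n\big)^Q+o(1),
$$
uniformly on any fixed multiple of $\mathcal M_\Omega$. Let $n\to\infty$, then $\eta\downarrow0$, then $\tau\uparrow1$.

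Under (1), $\mu$ lies in a multiple of $\mathcal M_\Omega$ for $\Omega(x)=r_1^2x$, for each $r_1<r$. Letting $r_1\uparrow r$ gives (4).

**Theorem 4.** We prove a slightly more general statement.

$(*)$ *If a real measure $\mu$ lies in a multiple of $\mathcal M_\Omega$, and $\mu\ge-m$ outside a bounded set, then $\limsup T^{S+1}n^{-Q}|R_n^S(\mu)|\le q\mathcal D_S$.*

This applies to $\mu=A-m$, because $A([0,u])\le eK_A(u^{-2})=O(u^Q)$ as $u\to\infty$.

Choose $\chi\in C_c^\infty((1-\eta,1+\eta))$ with $0\le\chi\le1$ and $\chi=1$ near $1$. By (7) with $\xi=0$, the integral of the smooth function $(1-\chi)(1-\lambda)_+^S$ against $\nu_n$ is $O(X^{-\infty})$.

Let $G$ be an optimal majorant, and put $h=G-x_+^S\ge0$. For large $n$, we have $d\nu_n\ge-q\lambda^{q-1}d\lambda$ on the support of $\chi$. By (8),
$$
\begin{aligned}
(\tau T)^Sn^{-Q}R_n^S(\mu)&=-\int\chi(\lambda)\,h\big(\tau T(1-\lambda)\big)\,d\nu_n+O(X^{-\infty})\\
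&\le\frac{q\mathcal D_S^+}{\tau T}\max_{|\lambda-1|\le\eta}\lambda^{q-1}+O(X^{-\infty}).
\end{aligned}
$$
An optimal minorant gives the corresponding lower bound with $-\mathcal D_S^-$. Multiply by $T$, and let $n\to\infty$, $\eta\downarrow0$ and $\tau\uparrow1$. This proves $(*)$.

### 7.3 The lower bound in Theorem 3

Fix $g\in\mathcal G$ and apply Lemma 7 with $a=\lambda_0=1$. By (11) and the decay of $g$, the measure $\mu_{n,g}$ has the following properties.

* **(P1)** Its total variation is $n^Q(\|g\|_1+o(1))$.
* **(P2)** For each $\eta>0$, its density with respect to $m$ is uniformly $O(X^{-\infty})$ on $\{|u/n-1|\ge\eta\}$. For fixed $n$, this density tends to $0$ as $u\to\infty$.
* **(P3)** $T^Sn^{-Q}R_n^S(\mu_{n,g})\to\ell(g)$.

Suppose $\|g\|_1<\vartheta<1$, and choose $\eta$ with $\|g\|_1<\vartheta(1-\eta)^Q$. Use (P2) for $u\le(1-\eta)n$ and (P1) for larger $u$. For large $n$, this gives
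$$
|\mu_{n,g}|([0,u])\le\vartheta u^Q\qquad(u\ge0).\tag{15}
$$
By (14), $\mu_{n,g}\in\mathcal M_\Omega$ for large $n$. Now (P3) and Lemma 8 give the lower bound $\mathcal B_S$. This proves the limit formula in Theorem 3.

### 7.4 Single extremal measures

We sum packets at widely separated scales $n_j$. By Lemma 8, we can choose $g_j\in\mathcal G$ as follows.

* For Theorem 3, take $\|g_j\|_1<1$ and $\ell(g_j)\to\mathcal B_S$. Put $\mu_j=\pm\mu_{n_j,g_j}$, with the sign chosen below.
* For Theorem 4, take $\inf g_j>-1$ and $|\ell(g_j)|\to\mathcal D_S$. Put $\mu_j=qT(n_j)^{-1}\mu_{n_j,g_j}$.

Let $n_0=1$, $I_j=[n_j/2,2n_j]$, $\sigma_0=0$ and $\sigma_j=\mu_1+\dots+\mu_j$. Choose $n_j>4n_{j-1}$ inductively, so large that the error in (P3) is at most $1/j$ and
$$
|K_{\mu_j}(t)|\le2^{-j}t^{-q}e^{-\Omega(1/t)},\qquad |\mu_j|(I_j)\le n_j^{Q+1},
$$
$$
|d\mu_j/dm|\le2^{-j}\big(1+T(n_{j-1})\big)^{-S-1}\quad\text{off }I_j .
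$$
Further largeness conditions are imposed below.

These bounds give $\sum_j\int e^{-tu^2}d|\mu_j|<\infty$ for each $t>0$. Thus $\mu=\sum_j\mu_j$ is well defined and satisfies $|K_\mu(t)|\le t^{-q}e^{-\Omega(1/t)}$. They also give
$$
|R^S_{n_j}(\mu-\sigma_j)|\le2^{-j}n_j^Q\big(1+T(n_j)\big)^{-S-1}.\tag{16}
$$

**Theorem 3.** Suppose inductively that $\|\sigma_{j-1}\|_Q<1$. The measure $\sigma_{j-1}$ has finite total variation. Use (P2) for $u<n_j/2$ and (15) for $u\ge n_j/2$. They show that $\|\sigma_j\|_Q<1$ for large $n_j$, with either sign. Choose the sign so that
$$
|R^S_{n_j}(\sigma_j)|\ge|R^S_{n_j}(\mu_j)|.
$$
Then $\mu\in\mathcal M_\Omega$. By (P3), (16) and the upper bound, $\limsup T^Sn^{-Q}|R_n^S(\mu)|=\mathcal B_S$. The choice $\Omega(x)=r^2x$ shows that (4) is sharp. $\square$

**Theorem 4.** The density of $\sigma_{j-1}$ with respect to $m$ tends to $0$ at infinity. Suppose inductively that its infimum exceeds $-1$.

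By (11) and (P2), the infimum of $d\mu_j/dm$ on $I_j$ is at least $\inf g_j-o(1)$ as $n_j\to\infty$. Off $I_j$, this density is uniformly $o(1)$. So for large $n_j$, the infimum of $d\sigma_j/dm$ also exceeds $-1$. Consequently $A=m+\mu$ is positive and satisfies the hypothesis of the theorem.

Statement $(*)$ applies to every real multiple of $\sigma_{j-1}$, since its density tends to $0$. Therefore $R_n^S(\sigma_{j-1})=o(n^QT^{-S-1})$, and we may also require
$$
|R^S_{n_j}(\sigma_{j-1})|\le j^{-1}n_j^QT(n_j)^{-S-1}.
$$
Together with (P3) and (16), this gives
$$
T(n_j)^{S+1}n_j^{-Q}\,|R^S_{n_j}(A)-R^S_{n_j}(m)|\to q\mathcal D_S.\qquad\square
$$

## 8. Application to lifting between data spaces

Let $(\mathbb X_i,\mu_i^*)$, $i=1,2$, be $\sigma$-finite measure spaces. Let $d:\mathbb X_1\times\mathbb X_2\to[0,\infty)$ be measurable and satisfy the joint regularity condition of [M]:
$$
\mu_1^*\{x:d(x,y)\le R\}\le CR^{q_1},\qquad \mu_2^*\{y:d(x,y)\le R\}\le CR^{q_2}.
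$$
Let $\mu_{x,y}$ be a measurable family of measures with $\sup_{x,y}\|\mu_{x,y}\|_Q<\infty$. In [M], this family is
$$
\mu_{x,y}=\sum_{j,k}A_{j,k}\phi_{1,j}(x)\overline{\phi_{2,k}(y)}\,\delta_{\ell_{j,k}}.
$$
Assume that, with $r=c\,d(x,y)$, the family satisfies either (1), in which case we put $\beta=2$, or (3) with a fixed $M$.

**Corollary 9.** Let $1\le p\le\infty$ and $s_p=q_1/p+q_2(1-1/p)$. Let $H$ be as in Theorem 1, with $S>s_p$. For $n\ge1$, the operator with kernel $\Phi_n(H;\mu_{x,y})$ maps $L^p(\mu_2^*)$ to $L^p(\mu_1^*)$ with norm at most $Cn^{Q-2s_p/\beta}$.

*Proof.* By Theorem 1, the modulus of the kernel is at most
$$
Cn^Q\sum_{k\ge0}2^{-kS}\,\mathbf 1\{d(x,y)\le2^kn^{-2/\beta}\}.
$$
By Schur's test, the kernel $\mathbf 1\{d\le R\}$ has operator norm at most $CR^{s_p}$. Sum over $k$. $\square$

For $\beta=2$, this is the bound of [M, Theorem 4.1], which was proved there for integers $S>\max(q_1,q_2,Q+1)$. The proof of the lifting theorem [M, Theorem 3.2] uses the smoothness of the filter only through this bound. That theorem therefore holds for every low-pass filter in $\mathcal C^S$ with $S>s_p$, with its other hypotheses unchanged. The required smoothness no longer depends on $Q$.
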